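\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage{enumitem,hyperref,thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{On the rigidity dimension of pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rigidity dimension $\rig(G)$ of a graph $G$ is the largest $d$ for which a generic framework of $G$ in $\R^d$ is rigid. The number of edges of $G$ gives a simple upper bound on it.

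We prove that pseudorandom graphs attain this bound asymptotically, at every density: if $G$ is an $(n,r,\lambda)$-graph and $\lambda/r\to0$, then
\[
\rig(G)=(1+o(1))\,n\left(1-\sqrt{1-r/n}\right).
\]
For graphs with few $4$-cycles a fixed spectral gap is enough. We also show that the $r$-dimensional cube has rigidity dimension $(1/2+o(1))r$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n>d$ vertices and let $q:V\to\R^d$. An \emph{infinitesimal motion} of the framework $(G,q)$ is a map $\zeta:V\to\R^d$ such that
\[
\ip{q_u-q_v}{\zeta_u-\zeta_v}=0\qquad\text{for all }uv\in E.
\]
Write this system as $R^t\zeta=0$, where $R$ is the $dn\times|E|$ \emph{rigidity matrix}. The infinitesimal motions form the kernel of the \emph{stiffness matrix} $RR^t$ (see \cite{JT}). Its edge-indexed companion $R^tR$ is the \emph{lower stiffness matrix} of \cite{LNPR1}.

A map is \emph{generic} if its coordinates are algebraically independent over $\Q$. The graph $G$ is \emph{$d$-rigid} if, for generic $q$, the kernel has the least possible dimension $\binom{d+1}{2}$. By a theorem of Asimow and Roth \cite{AR}, this is equivalent to the rigidity of $(G,q)$ under continuous motions. The \emph{rigidity dimension} $\rig(G)$ is the largest $d<n$ for which $G$ is $d$-rigid.

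A $d$-rigid graph has at least $\binom n2-\binom{n-d}{2}$ edges. If $G$ is $r$-regular, this gives $(n-d)^2\ge n(n-1-r)$, that is,
\begin{equation}\label{eq:maxwell}
\rig(G)\le\mu(n,r+1),\quad\text{where}\quad
\mu(n,r)=n\left(1-\sqrt{1-r/n}\right)=\frac{r}{1+\sqrt{1-r/n}}.
\end{equation}
Note that $\mu(n,r+1)=(1+o(1))\mu(n,r)$ as $r\to\infty$, and that $\mu(n,r)=(1/2+o(1))r$ when $r=o(n)$.

The tightness of the edge count has been studied mostly for random graphs. Krivelevich, Lew and Michaeli \cite{KLM1} conjectured that it is asymptotically tight for $G(n,p)$ when $p=\omega(\log n/n)$, and that a random $r$-regular graph is $d$-rigid when $r\ge2d$. Peled and Peleg \cite{PP} proved the first statement for $p=o(n^{-1/2})$. Jord\'an, Liu and Vill\'anyi \cite{JLV} showed that $\rig(G(n,1/2))\ge(7/32-o(1))n$ with high probability, and both statements were proved up to a constant factor in \cite{KLM2}. For fixed $d$, Peled \cite{Pe} found the asymptotic rank of the rigidity matrix of a random graph with a given degree distribution.

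Less is known for a given graph. Vill\'anyi \cite{Vi} proved that $d(d+1)$-connected graphs are $d$-rigid, and complements of bounded-degree graphs are treated in \cite{HMN}. Recall that an \emph{$(n,r,\lambda)$-graph} is an $r$-regular graph on $n$ vertices, $r\ge1$, in which all adjacency eigenvalues but the largest have absolute value at most $\lambda$. The rigidity of these graphs was studied in \cite{KLM1} and, most recently, in \cite{KLM3}. As far as we know, no earlier bound for general $(n,r,\lambda)$-graphs comes closer to \eqref{eq:maxwell} than a constant factor.

We close this gap. The value predicted for random graphs is attained by every pseudorandom graph.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every $\eps>0$ there is $\delta>0$ such that every $(n,r,\lambda)$-graph with $\lambda\le\delta r$ is $d$-rigid for all $1\le d\le(1-\eps)\mu(n,r)$.
\end{restatable}

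Since $\lambda\ge1$, the condition $\lambda/r\to0$ forces $r\to\infty$. So by \eqref{eq:maxwell} it implies $\rig(G)=(1+o(1))\mu(n,r)$. No relation between $n$ and $r$ is assumed, and the graph may contain large cliques or vertices with identical neighbourhoods. For example, the Paley graph on $n$ vertices has rigidity dimension $(1-1/\sqrt2+o(1))n$.

When $4$-cycles are scarce, the ratio $\lambda/r$ need not tend to zero. Let $A$ denote the adjacency matrix of $G$.

\begin{restatable}{theorem}{sparsethm}\label{thm:sparse}
For every $\eps>0$ there is $\delta>0$ such that every $(n,r,\lambda)$-graph with $\lambda\le r/160$ and $\Tr(A^4)\le\delta nr^3$ is $d$-rigid for all $1\le d\le(1-\eps)r/2$.
\end{restatable}

In particular, this applies when $r$ is large and any two vertices have $o(r)$ common neighbours. The method also handles the cube $Q_r$ on $\{0,1\}^r$, which is bipartite and a poor expander.

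\begin{restatable}{theorem}{cubethm}\label{thm:cube}
As $r\to\infty$, we have $\rig(Q_r)=(1/2+o(1))r$.
\end{restatable}

Our starting point is the way in which Lew, Nevo, Peled and Raz \cite{LNPR1} analysed the stiffness matrices of complete and Tur\'an graphs. They place whole colour classes at the vertices of a simplex, work with the edge-indexed matrix, and control its eigenvalues through traces. Such placements split the stiffness matrix according to pairs of colours, a fact exploited further in \cite{LNPR2,KLM1}. With a random colouring, however, they waste a constant fraction of the edges. We replace each vertex of the simplex by a coordinate block of large but bounded dimension, and show that almost no edges are then wasted. This gives only an approximate form of rigidity. The second ingredient, Lemma~\ref{lem:growth}, turns it into an exact statement at the price of a slightly smaller dimension.

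\textbf{Outline}: Section~\ref{sec:prelim} sets up homogeneous coordinates and defines the local kernel of a vertex. In Section~\ref{sec:clustered} we use clustered placements to show that most local kernels are nearly as small as possible. In Section~\ref{sec:growth} we determine the structure of such kernels in a lower dimension. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclude} lists what remains open.

\section{The stiffness kernel in homogeneous coordinates}\label{sec:prelim}

We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. For $X,Y\subseteq V$, let $e(X,Y)$ count the pairs $(x,y)\in X\times Y$ with $xy\in E$. In an $(n,r,\lambda)$-graph the expander mixing lemma (see \cite{KS}) gives
\begin{equation}\label{eq:mixing}
e(X,Y)\le \frac rn|X||Y|+\lambda\sqrt{|X||Y|}.
\end{equation}

We identify a map $p:V\to\R^D$ with a $|V|\times D$ matrix. Let $Z(G,p)$ be the space of all $\xi:V\to\R^D$ such that
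\begin{equation}\label{eq:motion}
\ip{p_u}{\xi_v}+\ip{p_v}{\xi_u}=0\qquad\text{whenever }uv\in E\text{ or }u=v.
\end{equation}
Let $S(G,p)$ be the space of \emph{stress matrices}. These are the symmetric $V\times V$ matrices $\Omega$, supported on the edges and the diagonal, with $\Omega p=0$. The dimension of $Z(G,p)$ is smallest for generic $p$, and we denote this value by $z_D(G)$. The following facts are standard (see \cite{Con,GHT}).

\begin{lemma}\label{lem:basic}
Let $p:V\to\R^D$.
\begin{enumerate}[label=(\arabic*)]
\item $\dim S(G,p)=\dim Z(G,p)+|E|-(D-1)|V|$.
\item If $|V|\ge D$, then $z_D(G)\ge\binom D2$, with equality if and only if $G$ is $(D-1)$-rigid. Equality means that, for generic $p$, every $\xi\in Z(G,p)$ has the form $\xi_v=Mp_v$ with $M$ skew-symmetric.
\item If $p$ is generic, then $\Omega\xi=0$ for all $\Omega\in S(G,p)$ and $\xi\in Z(G,p)$.
\end{enumerate}
\end{lemma}

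\begin{proof}
Map $\xi$ to the matrix obtained from $p\xi^t+\xi p^t$ by keeping only the entries on the edges and the diagonal. The target space has dimension $|V|+|E|$, the kernel is $Z(G,p)$, and the orthogonal complement of the image is $S(G,p)$. This gives (1).

The maps $\xi_v=Mp_v$ with $M$ skew-symmetric satisfy \eqref{eq:motion}. Multiplying $p_v$ and $\xi_v$ by the same non-zero scalar preserves \eqref{eq:motion}, so we may take $p_v=(1,q_v)$ with $q$ generic. The equations with $u=v$ then say that $\xi_v=(-\ip{q_v}{\zeta_v},\zeta_v)$ for some $\zeta_v$. The others say that $\zeta$ is an infinitesimal motion of $(G,q)$. This gives (2).

Near a generic $p$ the map in (1) has constant rank. So for every $\eta:V\to\R^D$ there is a smooth family $\Omega(x)\in S(G,p+x\eta)$ with $\Omega(0)=\Omega$. Differentiating, we get $\Omega'(0)p+\Omega\eta=0$. By \eqref{eq:motion}, $\Tr(\xi^t\Omega'(0)p)=0$. Hence $\Tr(\xi^t\Omega\eta)=0$ for all $\eta$, which is (3).
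\end{proof}

\subsection{Local kernels}

The \emph{local kernel} of a vertex $v$ is
\[
\cK_v(p)=\Big\{h\in\R^{N[v]}:\ \sum_{u\in N[v]}\Omega_{vu}h_u=0\text{ for all }\Omega\in S(G,p)\Big\}.
\]
Let $k_v(D)$ be its dimension for generic $p:V\to\R^D$. The local kernel contains the restrictions to $N[v]$ of the columns of $p$, so $k_v(D)\ge D$ when $D\le|N[v]|$. For generic $p$, Lemma~\ref{lem:basic}(3) shows that it also contains the restrictions of the columns of every $\xi\in Z(G,p)$.

The next bound is in the spirit of the rank contributions of vertices used in \cite{Vi,JLV}.

\begin{lemma}\label{lem:deletion}
Let $G$ be $r$-regular, let $D\le r+1$ and let $T\subseteq V$. Then
\[
\sum_{v\in T}(k_v(D)-D)\le|E(G[T])|+z_D(G-T)-\binom D2.
\]
\end{lemma}

\begin{proof}
Let $p$ be generic. The $v$-th rows of the stress matrices form a space of dimension $r+1-k_v(D)$. A stress matrix whose rows in $T$ vanish is a stress matrix of $G-T$. So, by Lemma~\ref{lem:basic},
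\begin{align*}
\sum_{v\in T}(r+1-k_v(D))&\ge\dim S(G,p)-\dim S(G-T,p|_{V\setminus T})\\
&\ge\binom D2-z_D(G-T)+r|T|-|E(G[T])|-(D-1)|T|.\qedhere
\end{align*}
\end{proof}

\section{Clustered placements}\label{sec:clustered}

In this section $G$ runs through a sequence of $r$-regular graphs on $n$ vertices that satisfies one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $\Tr(A^4)=o(nr^3)$. In this case we put $\alpha=1/2$.
\item $G$ is an $(n,r,\lambda)$-graph with $\lambda=o(r)$, and $r/n\to\rho>0$. In this case we put $\alpha=1/(1+\sqrt{1-\rho})$.
\end{enumerate}
In both cases $r\to\infty$, since $\Tr(A^4)\ge nr^2$ and $\lambda\ge1$. The word \emph{eventually} means for all but finitely many graphs in the sequence. We fix $0<\eps<1$ and put $\beta=(1-\eps/2)\alpha$.

\begin{proposition}\label{prop:average}
For every $\theta>0$ there is eventually an integer $D$ with $|D-\beta r|\le\theta r$ and
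\[
\sum_{v\in V}(k_v(D)-D)\le\theta nr.
\]
\end{proposition}

We deduce this from a bound on the kernel of the stiffness matrix.

\begin{lemma}\label{lem:kernel}
Let $0<\tau\le\eps/4$ and $\eta>0$. Eventually there are an integer $D$ with $|D-\beta r|\le\eta r$ and a random set $T\subseteq V$ such that
\[
\E\,z_D(G-T)\le\binom D2+\eta nr.
\]
Every vertex lies in $T$ with the same probability $\tau'=\tau+o(1)$, and every pair of vertices lies in $T$ with probability at most $(\tau')^2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
We may assume $\theta\le\eps/4$. Apply Lemma~\ref{lem:kernel} with $\tau=\theta$ and $\eta=\theta^2/4$, and note that $D\le r$. Taking expectations in Lemma~\ref{lem:deletion} gives
\[
\sum_{v\in V}(k_v(D)-D)\le\left(\frac{\tau'}2+\frac{\eta}{\tau'}\right)nr=\left(\frac{3\theta}4+o(1)\right)nr.\qedhere
\]
\end{proof}

To prove Lemma~\ref{lem:kernel} we use the following placement. Take a colouring $c:V\setminus T\to[K]$ and vectors $g_v\in\R^s$. Let $D=Ks$, let $e_1,\dots,e_K$ be the standard basis of $\R^K$, and put
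\[
p_v=e_{c(v)}\otimes g_v\in\R^D.
\]
For $s=1$ and $g_v=1$ this is the simplex placement of \cite{LNPR1} in homogeneous coordinates. Split each $\xi_u$ into blocks $\xi_u^1,\dots,\xi_u^K\in\R^s$. The edge equations in \eqref{eq:motion} become
\begin{equation}\label{eq:blocks}
\ip{g_v}{\xi_u^{c(v)}}+\ip{g_u}{\xi_v^{c(u)}}=0\qquad\text{for }uv\in E(G-T).
\end{equation}
If $X$ is the solution space of \eqref{eq:blocks}, then $z_D(G-T)\le\dim X$.

\subsection{Graphs with few $4$-cycles}

\begin{proof}[Proof of Lemma~\ref{lem:kernel} under (a)]
First note that
\begin{equation}\label{eq:cycles}
\Tr(A^i)=o(nr^{i-1})\qquad\text{for every fixed }i\ge3.
\end{equation}
For $i\ge4$ this holds because all eigenvalues lie in $[-r,r]$. For $i=3$ use $\Tr(A^3)^2\le\Tr(A^2)\Tr(A^4)$.

Let $\kappa=1/(1+\eps/8)$, and fix $\ell\ge2$ with $\kappa^\ell\le\eta/2$. Let $s$ be a large constant and let $K=\lfloor\beta r/s\rfloor$, so that $D=\beta r+O(1)$. Independently for each vertex, put it in $T$ with probability $\tau$, and otherwise give it a uniformly random colour. Let the $g_v$ be independent standard Gaussian vectors. Write $N_j(u)$ for the set of neighbours of $u$ of colour $j$.

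Call a pair $(u,j)\in(V\setminus T)\times[K]$ \emph{good} if the following hold, and \emph{bad} otherwise.
\begin{enumerate}[label=(G\arabic*)]
\item The vectors $g_w$, $w\in N_j(u)$, span $\R^s$. Moreover, for every $v\in N_j(u)$ we can write
\[
g_v=\sum_{w\in N_j(u)\setminus\{v\}}b_{uvw}\,g_w\qquad\text{with}\qquad\sum_w b_{uvw}^2\le\kappa.
\]
\item The vertex $u$ lies on no cycle of length at most $2\ell$ all of whose vertices have colour $c(u)$ or $j$.
\end{enumerate}

\textbf{Most pairs are good:} The number $m=|N_j(u)|$ is binomial, and its mean tends to $(1-\tau)s/\beta\in[(2+\eps/2)s,4s]$. By Chebyshev's inequality, $(2+\eps/4)s\le m\le5s$ except with probability $O(\eps^{-2}s^{-1})$.

Condition on a colouring with such an $m$. Let $v\in N_j(u)$, and let $Y$ be the $s\times(m-1)$ matrix of the other vectors. The least possible value of $\sum_wb_{uvw}^2$ is $g_v^t(YY^t)^{-1}g_v$. For a unit vector $x$, the quantity $1/x^t(YY^t)^{-1}x$ is distributed as the squared distance from one row of $Y$ to the span of the others. So $g_v^t(YY^t)^{-1}g_v$ is distributed as a ratio $\chi^2_s/\chi^2_{m-s}$ of independent chi-square variables. Since $s/(m-s)\le1/(1+\eps/4)<\kappa$, it exceeds $\kappa$ with probability exponentially small in $s$. Take a union bound over $v$, and fix $s$ so large that (G1) eventually fails with probability at most $\eta/4$.

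The probability that (G2) fails, averaged over $u$, is at most
\[
\frac1n\sum_{i=3}^{2\ell}\Tr(A^i)\left(\frac2K\right)^{i-1}.
\]
This is $o(1)$ by \eqref{eq:cycles}, since $K=\Theta(r)$. So the expected number of bad pairs is eventually at most $\eta nK/2$. Let $X_0$ be the subspace of $X$ on which $\xi_u^j=0$ for all bad pairs $(u,j)$. Then
\begin{equation}\label{eq:codim}
\E(\dim X-\dim X_0)\le\eta nKs/2\le\eta nr/2.
\end{equation}

\textbf{A trace bound on the edges:} An \emph{arc} is an ordered pair $(u,v)$ with $uv\in E(G-T)$. For $\xi\in X_0$ define a vector $y$, indexed by the arcs, by
\[
y_{uv}=\ip{g_v}{\xi_u^{c(v)}}.
\]
By (G1), the map $\xi\mapsto y$ is injective on $X_0$. By \eqref{eq:blocks}, $y_{uv}=-y_{vu}$. If $(u,c(v))$ is bad then $y_{uv}=0$, and if it is good then
\[
y_{uv}=\sum_wb_{uvw}\,y_{uw}=-\sum_wb_{uvw}\,y_{wu},
\]
where $w$ ranges over $N_{c(v)}(u)\setminus\{v\}$. These equations read $y=Wy$, for an arc-indexed matrix $W$ whose rows have squared norm at most $\kappa$. Like the lower stiffness matrix, $W$ couples only edges with a common vertex.

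Let $\Pi$ be the orthogonal projection onto the space of all these vectors $y$. Then $\Pi=W^\ell\Pi$, and so, in the Frobenius norm,
\begin{equation}\label{eq:trace}
\dim X_0=\Tr(\Pi)=\|\Pi\|^2=\|W^\ell\Pi\|^2\le\|W^\ell\|^2.
\end{equation}

The entry of $W^\ell$ in row $(x_1,x_0)$ and column $(x_{\ell+1},x_\ell)$ is a sum over walks $x_0,x_1,\dots,x_{\ell+1}$. A walk contributes only if, for all $1\le i\le\ell$, we have $x_{i+1}\ne x_{i-1}$, $c(x_{i+1})=c(x_{i-1})$, and the pair $(x_i,c(x_{i-1}))$ is good.

We claim that at most one walk contributes to each entry. Otherwise we get two different non-backtracking walks of length $\ell-1$ from $x_1$ to $x_\ell$. Their union is not a forest, so it contains a cycle of length at most $2\ell$. All vertices of this cycle have colour $c(x_0)$ or $c(x_1)$, and each of them occurs as some $x_i$, $1\le i\le\ell$, in one of the two walks. This contradicts (G2).

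Hence the squared norm of a row of $W^\ell$ is the sum of the squared weights of the walks, which is at most $\kappa^\ell$. There are at most $nr$ rows, so \eqref{eq:trace} gives $\dim X_0\le\eta nr/2$. Together with \eqref{eq:codim}, this proves the lemma.
\end{proof}

\subsection{Dense graphs}

For dense graphs we take colour classes of bounded size, so that the graph between two classes is nearly a random graph. We will need a theorem of Talagrand, combined with Russo's formula.

\begin{theorem}[Talagrand {\cite{Ta}}]\label{thm:talagrand}
There is $c_0>0$ with the following property. Let $h(x)$ be the probability of an increasing event in $\{0,1\}^N$ when the coordinates equal $1$ independently with probability $x\in(0,1)$. Let $I_i(x)$ be the probability that the $i$-th coordinate is pivotal. Then
\[
h'(x)=\sum_iI_i(x)\ge c_0\,h(x)(1-h(x))\log\frac1{\max_iI_i(x)}.
\]
\end{theorem}

The next proof is the argument by which symmetric codes are shown to achieve capacity on the erasure channel \cite{KKMPSU,KCP}.

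\begin{lemma}\label{lem:capacity}
Let $0<\gamma\le\rho\le1$ and $\sigma>0$, and let $m$ be large in terms of $\gamma$ and $\sigma$. Let $\mathcal M$ be a matroid on $[m]\times[m]$ that is invariant under permutations of the rows and of the columns, with $\rank\mathcal M\le(\rho-\gamma)m^2$. Then a random set containing each element independently with probability $\rho$ has expected rank at least $\rank\mathcal M-\sigma m^2$.
\end{lemma}

\begin{proof}
Let $H_x$ be the random set of density $x$, and let $h(x)$ be the probability that an element $e$ is spanned by $H_x\setminus\{e\}$. The function $h$ is non-decreasing and does not depend on $e$, and
\[
\frac{d}{dx}\,\E\rank(H_x)=m^2(1-h(x)).
\]
For $x_0=\rho-\gamma/2$ we obtain $x_0(1-h(x_0))\le\rho-\gamma$, and therefore $h(x_0)\ge\gamma/2$.

The stabilizer of $e$ has orbits of size at least $m-1$ on the other elements, so $\max_iI_i(x)\le h'(x)/(m-1)$. Either $h'(x)\ge\sqrt m$, or this maximum is at most $m^{-1/3}$. In both cases, by Theorem~\ref{thm:talagrand},
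\[
h'(x)\ge c_1h(x)(1-h(x))\log m
\]
for an absolute constant $c_1>0$. If $h(\rho)<1-\sigma$, then $h'\ge c_1(\gamma\sigma/2)\log m$ on an interval of length $\gamma/2$, which is impossible for large $m$. So $h(\rho)\ge1-\sigma$, and
\[
\rank\mathcal M-\E\rank(H_\rho)=m^2\int_\rho^1(1-h(x))\,dx\le\sigma m^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel} under (b)]
Let $x=\beta\rho/(1-\tau)$. Since $\tau\le\eps/4$, we have $x<\alpha\rho=1-\sqrt{1-\rho}$. Thus $\gamma=\rho-(2x-x^2)$ is positive. Let $m$ be a large constant, and put
\[
s=\lfloor xm\rfloor,\qquad K=\lfloor(1-\tau)n/m\rfloor.
\]
Then $|D-\beta r|\le n/m+o(n)$, which is eventually at most $\eta r$ if $m$ is large. Choose the colour classes $V_1,\dots,V_K$ to be uniformly random disjoint $m$-tuples of vertices, and let $T$ be the set of remaining vertices. Let $g$ be generic.

The system \eqref{eq:blocks} splits according to pairs of colours. The unknowns $\xi_u^{c(u)}$ contribute at most $sn=o(nr)$ to $\dim X$. For $i<j$, the $2ms$ unknowns $(\xi_u^j)_{u\in V_i}$ and $(\xi_v^i)_{v\in V_j}$ occur only in the equations of the edges between $V_i$ and $V_j$.

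Let $\mathcal M$ be the matroid on $V_i\times V_j=[m]\times[m]$ represented by the linear forms in \eqref{eq:blocks}, taken for all $m^2$ pairs. Since $g$ is generic, $\mathcal M$ does not depend on $i,j$ and is invariant under permutations of rows and columns. The forms are the entries of $\Xi P^t+P'(\Xi')^t$, where $P,P'$ are fixed $m\times s$ matrices of rank $s$ and $\Xi,\Xi'$ are unknown. Hence
\[
\rank\mathcal M=m^2-(m-s)^2=2ms-s^2\le(\rho-\gamma)m^2.
\]

Since $\lambda=o(n)$ and $r/n\to\rho$, the edge set between $V_i$ and $V_j$ converges in distribution to a random subset of $[m]\times[m]$ of density $\rho$ \cite{CGW}. By Lemma~\ref{lem:capacity} with $\sigma=\eta\rho$, the expected contribution of the pair $\{i,j\}$ to $\dim X$ is at most $s^2+\eta\rho m^2+o(1)$. Summing over the pairs,
\[
\E\dim X\le\frac{K^2}2\left(s^2+\eta\rho m^2\right)+o(n^2)\le\binom D2+\frac{\eta nr}2+o(nr).\qedhere
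\]
\end{proof}

\section{Growth of the local kernel with the dimension}\label{sec:growth}

We now show that the excess $k_v(D)-D$ grows by at least one with each added dimension, unless it is caused by a small fixed set of vertices. The model for this is the fact that secant varieties whose dimensions grow too slowly must be cones \cite{Ad}. Passing to a higher dimension in order to detect flexibility is also an idea of \cite{JLV}.

For $B\subseteq N[v]$, we regard $\R^B$ as a coordinate subspace of $\R^{N[v]}$.

\begin{lemma}\label{lem:growth}
Let $v$ be a vertex of a graph $G$, and let $1\le D_0<D$. Assume that
\[
k_v(D)<|N[v]|\qquad\text{and}\qquad k_v(D)-D<D-D_0.
\]
Then there is $B\subseteq N[v]$ with $|B|\le k_v(D)-D$ such that, for every generic $p:V\to\R^{D_0}$, the space $\cK_v(p)$ is contained in the span of $\R^B$ and the restrictions to $N[v]$ of the columns of $p$.
\end{lemma}

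\begin{proof}
Write $k=k_v$. Take an infinite sequence $x_1,x_2,\ldots\in\R^V$ whose coordinates are all algebraically independent, and let $y_i$ be the restriction of $x_i$ to $N[v]$. For a finite set $I$ of indices, let $\cK_I$ be the local kernel of the matrix with columns $x_i$, $i\in I$, and let $\langle y_I\rangle$ be the span of the $y_i$, $i\in I$. Then $\dim\cK_I=k(|I|)$ and $\langle y_I\rangle\subseteq\cK_I$. Adding a column shrinks the space of stress matrices, so $\cK_I\subseteq\cK_J$ whenever $I\subseteq J$.

Let $\F_c$ be the field generated by the coordinates of all $x_i$ with $i\ne c$. A subspace is \emph{defined over} a field if it has a basis with entries in that field. The space $\cK_I$ is defined over $\F_c$ for all $c\notin I$. By algebraic independence,
\begin{equation}\label{eq:fresh}
\text{a proper subspace of $\R^{N[v]}$ defined over $\F_c$ does not contain $y_c$.}
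\end{equation}
Hence $k(i+1)\ge k(i)+1$ for all $i<D$, so $k(i)-i$ is non-negative and non-decreasing for $i\le D$. By the second assumption it is not strictly increasing on $[D_0,D]$. Fix $j$ with $D_0\le j<D$ and $k(j+1)=k(j)+1$.

\textbf{Descending to a fixed subspace:} Write $I+a$ for $I\cup\{a\}$. We construct subspaces $F_I$, for $|I|\le j+1$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cK_I\subseteq F_I$ and $\dim F_I=k(j)-j+|I|$.
\item $F_I$ is defined over $\F_c$ for every $c\notin I$.
\item $F_{I+a}=F_I+\langle y_a\rangle$ whenever $|I|\le j$ and $a\notin I$.
\end{enumerate}
All these subspaces will be proper, since $k(j+1)\le k(D)<|N[v]|$. For $|I|\in\{j,j+1\}$ put $F_I=\cK_I$. The properties hold by the choice of $j$ and \eqref{eq:fresh}.

Now let $|I|<j$, and assume that the construction has been carried out for larger sets. Let $a,b,c\notin I$ be distinct. By (iii), $F_{I+a}+F_{I+b}=F_{I+a+b}$. So $F_{I+a}\cap F_{I+b}$ is a hyperplane in each of the two spaces, and the same holds for the other pairs of indices.

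By (ii) and \eqref{eq:fresh}, $y_c\notin F_{I+a+b}$. Thus $F_{I+c}\cap F_{I+a+b}$ is a proper subspace of $F_{I+c}$. It contains the two hyperplanes $F_{I+c}\cap F_{I+a}$ and $F_{I+c}\cap F_{I+b}$, which must therefore coincide. It follows that
\[
F_I:=F_{I+a}\cap F_{I+b}
\]
does not depend on the choice of $a$ and $b$. Property (i) holds since $\cK_I\subseteq\cK_{I+a}\cap\cK_{I+b}$. Property (ii) follows by choosing $a,b\ne c$. Finally, $y_a$ lies in $F_{I+a}$ but, by \eqref{eq:fresh}, not in $F_I$. This gives (iii).

\textbf{The fixed subspace is a coordinate subspace:} Let $F=F_\emptyset$. The entries of its reduced row echelon basis lie in every $\F_c$, so they are rational. By (i) and (iii),
\begin{equation}\label{eq:structure}
\cK_J=F+\langle y_J\rangle\ \text{ for }|J|=j,\qquad
\cK_I\subseteq F+\langle y_I\rangle\ \text{ for }|I|=D_0.
\end{equation}
Any two generic matrices of the same size are related by an isomorphism of the fields that they generate. As $F$ is rational, \eqref{eq:structure} therefore holds for all generic matrices with $j$ and $D_0$ columns, respectively.

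Let $\Delta$ be a diagonal $V\times V$ matrix with distinct non-zero rational entries. We let it act on $\R^{N[v]}$ as well. The map $\Omega\mapsto\Delta^{-1}\Omega\Delta^{-1}$ takes $S(G,p)$ onto $S(G,\Delta p)$, so $\cK_v(\Delta p)=\Delta\cK_v(p)$. Applying \eqref{eq:structure} to the generic vectors $\Delta^{-1}x_i$, $i\in J$, we get $\cK_J=\Delta F+\langle y_J\rangle$. Hence
\[
\cK_J=(F+\Delta F)+\langle y_J\rangle.
\]
This is a proper subspace, and $F+\Delta F$ is rational. So $j$ applications of \eqref{eq:fresh} give $\dim(F+\Delta F)=k(j)-j=\dim F$. Thus $F$ is invariant under $\Delta$, and so $F=\R^B$ for a set $B$ of size $k(j)-j\le k(D)-D$. The second part of \eqref{eq:structure} is now the assertion.
\end{proof}

Given $p:V\to\R^D$, we call a function $h:V\to\R$ \emph{linear on $U\subseteq V$} if there is $a\in\R^D$ such that $h_u=\ip a{p_u}$ for all $u\in U$.

\begin{corollary}\label{cor:local}
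Let $G$ run through a sequence satisfying (a) or (b). Fix $0<\eps<1$ and $\sigma>0$, and let $1\le d\le((1-\eps)\alpha+o(1))r$. Then, eventually, at least half of the vertices $v$ have a set $C_v\subseteq N(v)$, of size at least $(1-\sigma)r$, with the following property: for every generic $p:V\to\R^{d+1}$ and every $\xi\in Z(G,p)$, all columns of $\xi$ are linear on $C_v$.
\end{corollary}

\begin{proof}
Let $D$ be given by Proposition~\ref{prop:average} with $\theta=\min\{\eps/16,\sigma/2\}$. By Markov's inequality, at least half of the vertices satisfy $k_v(D)-D\le2\theta r$. For such a vertex, $k_v(D)\le(1-\eps/2+3\theta)r<|N[v]|$. Also, since $\alpha\ge1/2$,
\[
D-(d+1)\ge(\eps/4-\theta-o(1))r>2\theta r.
\]
Take $B$ from Lemma~\ref{lem:growth} with $D_0=d+1$, and put $C_v=N(v)\setminus B$. The property follows from Lemma~\ref{lem:basic}(3).
\end{proof}

\section{Rigidity of $(n,r,\lambda)$-graphs and of the cube}\label{sec:proofs}

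It remains to pass from linearity on neighbourhoods to linearity on the whole graph. This is a question of affine rigidity (see \cite{GGLT}). We use the following form of a theorem of Whiteley \cite{Wh}, and include a proof.

\begin{lemma}\label{lem:affine}
Let $p:V\to\R^D$ be generic. Let $\mathcal C$ be a non-empty family of subsets of a set $V'\subseteq V$, each of size greater than $D$. Then there are sets $U_1,\dots,U_m\subseteq V'$, each of them a non-empty union of members of $\mathcal C$, such that:
\begin{enumerate}[label=(\arabic*)]
\item every member of $\mathcal C$ lies in some $U_i$;
\item $\sum_i(|U_i|-D)\le|V'|-D$;
\item a function that is linear on every member of $\mathcal C$ is linear on every $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a longest list $C_1,\dots,C_t$ of members of $\mathcal C$, repetitions allowed, such that the sets $C_I=\bigcup_{i\in I}C_i$ satisfy
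\begin{equation}\label{eq:hall}
|C_I|\ge|I|+D\qquad\text{for all }\emptyset\ne I\subseteq[t].
\end{equation}
In particular, $t\le|V'|-D$. Call a non-empty set $I$ \emph{tight} if equality holds in \eqref{eq:hall}. The function $|C_I|$ is submodular, so the union of two intersecting tight sets is tight. Hence the maximal tight sets $I_1,\dots,I_m$ are disjoint, and the sets $U_i=C_{I_i}$ satisfy (2).

Let $C\in\mathcal C$. Since $C$ cannot be appended to the list, there is a non-empty $I$ with $|C_I\cup C|\le|I|+D$. Then $I$ is tight and $C\subseteq C_I$, which proves (1).

For (3), let $I$ be tight and let $U=C_I$. Consider an $I\times U$ matrix whose $i$-th row has generic entries on $C_i$ and zeros elsewhere. By \eqref{eq:hall} and Hall's theorem, deleting any $D$ columns leaves a non-singular matrix. So a basis of its kernel defines a map $p^0:U\to\R^D$ under which any $D$ points are linearly independent. The $i$-th row is a linear dependence of $p^0$ supported on $C_i$.

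For any map of $U$ under which every $D$ points are independent, Cramer's rule gives a basis of the dependences supported on $C_i$. Its entries are fixed integer polynomials in the coordinates. At $p^0$ these bases, for $i\in I$, together span a space of dimension at least $|I|=|U|-D$. So the same holds at the generic map $p$. A function on $U$ that is linear on each $C_i$ is orthogonal to this space. Such functions therefore form a space of dimension at most $D$, which must be the space of linear functions on $U$.
\end{proof}

\subsection{$(n,r,\lambda)$-graphs}

\begin{proposition}\label{prop:global}
Let $0<\eps<1$, let $G$ be an $(n,r,\lambda)$-graph with $\lambda\le\eps^3r/20$, and let $1\le d\le(1-\eps)r$. If the conclusion of Corollary~\ref{cor:local} holds for $G$ and $d$ with $\sigma=\eps^2/8$, then $G$ is $d$-rigid.
\end{proposition}

\begin{proof}
Put $D=d+1$ and $\gamma=\eps^2/4$, and let $p:V\to\R^D$ be generic. Apply Lemma~\ref{lem:affine} to the sets $C_v$, with $V'=V$. We first show that some $U_i$ has more than $(1-\gamma)n$ vertices.

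Since $\lambda\ge1$, we have $r\ge20/\eps^3$, and so $|C_v|-D\ge\eps r/2\ge\eps|C_v|/2$. Each $U_i$ contains some $C_v$, so $|U_i|-D\ge\eps|U_i|/2$. Split the vertices for which $C_v$ is defined into disjoint sets $V_1,\dots,V_m$, so that $C_v\subseteq U_i$ for all $v\in V_i$. If $|U_i|\le(1-\gamma)n$, then by \eqref{eq:mixing},
\[
(1-\gamma/2)r|V_i|\le e(V_i,U_i)\le(1-\gamma)r|V_i|+\lambda\sqrt{|V_i||U_i|}.
\]
This gives $|U_i|\ge(\gamma r/(2\lambda))^2|V_i|\ge6\eps^{-2}|V_i|$. If that held for every $i$, we would get
\[
n\ge\sum_i(|U_i|-D)\ge\frac\eps2\cdot\frac6{\eps^2}\cdot\frac n2>n.
\]
So there is $U=U_i$ with $|V\setminus U|<\gamma n$.

Let $\xi\in Z(G,p)$. By Lemma~\ref{lem:affine}(3) there is a matrix $M$ with $\xi_u=Mp_u$ for all $u\in U$. By \eqref{eq:motion}, $p_u^t(M+M^t)p_v=0$ whenever $u,v\in U$ are adjacent or equal. So $(M+M^t)p_v=0$ for every $v\in U$ with at least $d$ neighbours in $U$.

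A vertex with fewer than $d$ neighbours in $U$ has more than $\eps r$ neighbours in $V\setminus U$, so there are at most $\gamma n/\eps$ such vertices. Hence $M+M^t$ vanishes on at least $(1-\eps/2)n>d$ of the vectors $p_v$, and $M$ is skew-symmetric. After subtracting the map $v\mapsto Mp_v$, we may assume that $\xi$ vanishes on $U$.

Let $Y=\{v:\xi_v\ne0\}$, so that $|Y|<\gamma n$. If some $v\in Y$ had $d$ neighbours outside $Y$, then by \eqref{eq:motion} the vector $\xi_v$ would be orthogonal to $D$ independent vectors. So every $v\in Y$ has more than $\eps r$ neighbours in $Y$, and \eqref{eq:mixing} gives
\[
\eps r|Y|\le e(Y,Y)\le(\gamma r+\lambda)|Y|.
\]
As $\gamma r+\lambda<\eps r$, the set $Y$ is empty. By Lemma~\ref{lem:basic}(2), $G$ is $d$-rigid.
\end{proof}

\mainthm*

\begin{proof}
Suppose that this fails for some $0<\eps<1$. Then there is a sequence of counterexamples with $\lambda=o(r)$, and we may assume that $r/n\to\rho\in[0,1]$. If $\rho>0$, the sequence satisfies (b). If $\rho=0$, it satisfies (a), because
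\[
\Tr(A^4)\le r^4+\lambda^2\Tr(A^2)=r^4+\lambda^2nr.
\]
In both cases $\mu(n,r)=(\alpha+o(1))r$, so Corollary~\ref{cor:local} applies with $\sigma=\eps^2/8$. Since $\mu(n,r)\le r$, Proposition~\ref{prop:global} shows that the graphs are eventually $d$-rigid, a contradiction.
\end{proof}

\sparsethm*

\begin{proof}
A sequence of counterexamples with $\delta\to0$ satisfies (a). Apply Corollary~\ref{cor:local} with $\sigma=1/32$, and then Proposition~\ref{prop:global} with $1/2$ in place of $\eps$.
\end{proof}

\subsection{The cube}

\cubethm*

\begin{proof}
The upper bound is \eqref{eq:maxwell}. For the lower bound, fix $0<\eps<1$ and let $r$ be large. Put $d=\lfloor(1-\eps)r/2\rfloor$, $D=d+1$ and $n=2^r$. Let $p:V\to\R^D$ be generic, and let $\xi\in Z(Q_r,p)$.

Two vertices of $Q_r$ have at most two common neighbours, so $\Tr(A^4)\le3nr^2$ and (a) holds. Corollary~\ref{cor:local} with $\sigma=1/4$ gives a vertex $v$ with a set $C_v$. The property of $C_v$ is preserved by automorphisms, and these act transitively on ordered pairs of adjacent vertices. So every neighbourhood is covered by subsets of size at least $3r/4$ on which the columns of $\xi$ are linear. Any two such subsets share at least $r/2\ge D$ vertices. Hence the columns of $\xi$ are linear on every neighbourhood.

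Apply Lemma~\ref{lem:affine} to the neighbourhoods of the odd vertices, with $V'$ the set of even vertices. Split the odd vertices into disjoint sets $V_i$, so that $N(v)\subseteq U_i$ for all $v\in V_i$. Deleting the first coordinate identifies each parity class with $Q_{r-1}$, and turns neighbourhoods in $Q_r$ into closed neighbourhoods in $Q_{r-1}$. Since $Q_{r-1}$ is $(r-1)$-connected, each $U_i$ either equals $V'$ or has size at least $|V_i|+r-1$. If no $U_i$ equalled $V'$, we would have $\sum_i(|U_i|-D)\ge n/2$, contrary to Lemma~\ref{lem:affine}(2).

Thus there is a matrix $M_0$ with $\xi_u=M_0p_u$ for all even $u$. In the same way, $\xi_v=M_1p_v$ for all odd $v$. By \eqref{eq:motion}, the quadratic form of each $M_i$ vanishes at $2^{r-1}\ge\binom{D+1}2$ generic points, so $M_0$ and $M_1$ are skew-symmetric. The edge equations now read $p_u^t(M_1-M_0)p_v=0$. Every odd vertex $v$ has $r\ge D$ neighbours, so $(M_1-M_0)p_v=0$. Therefore $M_0=M_1$, and $Q_r$ is $d$-rigid.
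\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{Exact thresholds}

Our results are asymptotic. Lemma~\ref{lem:growth} gives up a number of dimensions proportional to the error in Proposition~\ref{prop:average}, so the method does not reach the exact value. For the cube the expected value is $\lfloor r/2\rfloor$ for large $r$ (cf.\ \cite{KLM1}). For expanders, we expect that the condition on $4$-cycles and the factor $1-\eps$ can both be removed from Theorem~\ref{thm:sparse}.

\begin{conjecture}
There is $c>0$ such that every $(n,r,\lambda)$-graph with $\lambda\le cr$ is $\lfloor r/2\rfloor$-rigid.
\end{conjecture}

\subsection{The smallest eigenvalue}

In Theorem~\ref{thm:main} it is not enough to bound the second largest eigenvalue. For $K_{r,r}$ that eigenvalue is $0$, but by a theorem of Bolker and Roth \cite{BR} we have $\rig(K_{r,r})=O(\sqrt r)$. The obstruction is a quadric through all the points, and no such quadric exists when $n\ge r^2$ and $d\le r/2$. This suggests the following.

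\begin{conjecture}
Let $G$ be an $r$-regular graph on $n\ge r^2$ vertices whose second largest eigenvalue is $o(r)$, where $r\to\infty$. Then $\rig(G)=(1/2+o(1))r$.
\end{conjecture}

\end{document}
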